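\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\Lu}{L_{\mathrm{unit}}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Unit roots of unit root $L$-functions via fiber powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Haessig and Sperber states that the $\kappa$-th unit root $L$-function of a suitable family of toric exponential sums has a unique $p$-adic unit root, and that this root is the $\kappa$-th power of a product of $\mathcal A$-hypergeometric ratios. We determine the unit root for every Laurent family by a short argument that uses neither symmetric powers nor Wan's meromorphy theorem. We recover the Haessig--Sperber formula when a certain monoid of exponents is pointed, for instance when the family is polynomial in its parameters. In the generality in which it was stated, their formula is false, and we give a counterexample. The correct formula takes the $\kappa$-th power before, rather than after, the constant term in the parameters.
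\end{abstract}

\section{Introduction}

The unit roots of the fibers of an algebraic family can be assembled into an Euler product. Dwork \cite{Dw73} conjectured that such products are $p$-adic meromorphic, and Wan \cite{W1, W2, W3} proved it. For families of toric exponential sums, Haessig and Sperber \cite{HS} went on to study the unit root of the Euler product itself. We give a simpler proof of their main theorem. Its formula needs a correction, so the statement as printed cannot be proved in full. We prove the corrected statement for all families, and we determine when the two formulas agree identically.

Fix a prime $p$ and an element $\pi$ with $\pi^{p-1} = -p$. Let $\theta(X) := \exp \pi(X - X^p)$ be Dwork's splitting function, so that $\zeta_p := \theta(1)$ is a primitive $p$-th root of unity. For $q = p^a$ and a Laurent polynomial $\phi$ in $r$ variables over $\F_q$, put
\[
S_m(\phi / \F_q) := \sum_{\bar y \in (\F_{q^m}^\times)^r} \zeta_p^{\Tr_{\F_{q^m}/\F_p} \phi(\bar y)}, \qquad
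L(\phi / \F_q, T) := \exp \sum_{m \geq 1} S_m(\phi / \F_q) \frac{T^m}{m}.
\]
Using another nontrivial additive character amounts to scaling $\phi$.

Next, fix exponents $(\gamma_j, u_j) \in \Z^s \times \Z^n$ for $1 \leq j \leq N$, and let
\[
H(\Lambda, \lambda, x) := \sum_{j=1}^N \Lambda_j \lambda^{\gamma_j} x^{u_j}.
\]
A coefficient vector $\bar z \in \F_q^N$, with Teichm\"uller lift $\hat z$, gives a family of exponential sums in $x$ with parameters $\lambda$. If $\bar\lambda$ is a closed point of $\mathbb G_m^s / \F_q$ of degree $d$, then $L(H(\bar z, \bar\lambda, \cdot)/\F_{q^d}, T)^{(-1)^{n+1}}$ has exactly one reciprocal root $\pi_0(\bar z, \bar\lambda)$ that is a $p$-adic unit, and it is a $1$-unit. This is in \cite{AS}, and is reproved below. For $\kappa \in \Z_p$, set
\[
\Lu(\kappa, \bar z, T) := \prod_{\bar\lambda \in |\mathbb G_m^s / \F_q|} \frac{1}{1 - \pi_0(\bar z, \bar\lambda)^\kappa\, T^{\deg \bar\lambda}}.
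\]
Finally, write
\[
\exp \pi H = \sum_{\gamma, u} K_{\gamma, u}(\Lambda) \lambda^\gamma x^u, \qquad \cF(\Lambda) := K_{0,0}(\Lambda) / K_{0,0}(\Lambda^p).
\]

Haessig and Sperber consider \emph{lower deformation families} $f(t, x) + P(\lambda, x)$. Here the exponents of $f = \sum t_u x^u$ have weight $1$ with respect to the Newton polyhedron of $f$ at infinity, and the $x$-exponents of $P$ have weight strictly between $0$ and $1$. Their fiber at $\bar t$ is the case in which $\bar z$ lists $\bar t$ and the coefficients of $P$, and our $q$ and $a$ are their $q_{\bar t}$ and $a d(\bar t)$. For these families, \cite[Theorem 1.1]{HS} asserts that $\cF$ continues to the closed unit polydisc, that $\Lu(\kappa, \bar z, T)^{(-1)^{s+1}}$ has a unique unit root $\rho_\kappa$, and that\footnote{We refer throughout to the arXiv version of \cite{HS}. We read the upper limit of the product in its Theorem 1.1 as $a d(\bar t) - 1$, in accordance with the definition preceding that theorem.}
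\begin{equation}\label{E: HS}
\rho_\kappa = \prod_{i=0}^{a-1} \cF(\hat z^{p^i})^\kappa.
\end{equation}

To state the correct formula, let $\CT$ denote the constant term in the indicated variables, and define
\[
g(\Lambda, \lambda) := \CT_x \exp \pi H, \qquad K^{(\kappa)}(\Lambda) := \CT_\lambda (g^\kappa), \qquad \cF^{(\kappa)}(\Lambda) := \frac{K^{(\kappa)}(\Lambda)}{K^{(\kappa)}(\Lambda^p)}.
\]
Here $g$ is a power series in $\Lambda$ whose coefficients are Laurent polynomials in $\lambda$. Since $g(0, \lambda) = 1$, the binomial series defines $g^\kappa$. Note that $K^{(1)} = K_{0,0}$ and $\cF^{(1)} = \cF$.

\begin{theorem}\label{T: main}
Let the exponents of $H$ be arbitrary and let $\kappa \in \Z_p$. The series $\cF^{(\kappa)}$ converges on the closed unit polydisc and is congruent to $1$ modulo $\pi$. For every $q = p^a$ and $\bar z \in \F_q^N$,
\[
\Lu(\kappa, \bar z, T)^{(-1)^{s+1}} = (1 - \rho_\kappa T)\, V(T), \qquad \rho_\kappa = \prod_{i=0}^{a-1} \cF^{(\kappa)}(\hat z^{p^i}),
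\]
where $V$ converges and has no zero on a disc of radius greater than $1$. Thus the $1$-unit $\rho_\kappa$ is the only unit root, and there is no unit pole.
\end{theorem}

This contains the first two assertions of Haessig and Sperber, without the lower deformation hypothesis. The third depends on the monoid
\[
\Sigma := \Big\{ \sum_j \nu_j \gamma_j \ \Big|\ \nu \in \Z_{\geq 0}^N, \ \sum_j \nu_j u_j = 0 \Big\} \subset \Z^s.
\]
We call $\Sigma$ \emph{pointed} if $\Sigma \cap (-\Sigma) = \{0\}$. This holds if $H$ is a polynomial in $\lambda$, and more generally if the cone spanned by the $\gamma_j$ contains no line.

\begin{theorem}\label{T: compare}
\begin{enumerate}
\item[(a)] We have $\cF^{(\kappa)} = \cF^\kappa$ for all $\kappa \in \Z_p$ if and only if $\Sigma$ is pointed. In that case \eqref{E: HS} holds for all $\bar z$ and $\kappa$.
\item[(b)] If no $u_j$ is zero, as in a lower deformation family, then \eqref{E: HS} holds modulo $\pi^4$.
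\item[(c)] Let $q = p$ be odd. For the lower deformation family
\[
f = t_1 x^2 + t_2 x^{-2}, \qquad P = \lambda x + \lambda^{-1} x + x^{-1},
\]
and every $\bar t \in (\F_p^\times)^2$, we have $\rho_\kappa / \rho_1^\kappa \equiv 1 + \kappa(\kappa - 1)\pi^4 \pmod{\pi^5}$. In particular, \eqref{E: HS} is false for $\kappa = 2$.
\end{enumerate}
\end{theorem}

The idea of the proof of Theorem \ref{T: main} is as follows. For a positive integer $k$, the $k$-th moment of the family is a single toric exponential sum in $s + nk$ variables, and its unit root is $\rho_k$. The number of variables grows with $k$, but the degree in each variable does not. This keeps all the other reciprocal zeros and poles uniformly small, so we may let $k$ tend to $\kappa$.

\medskip\noindent{\bf Remark.} The proof in \cite{HS} uses the infinite symmetric powers of \cite{H}, a dual theory for them, and an approximation by finite symmetric powers. Yang and Zhang \cite{YZ} follow the same route and state \eqref{E: HS} for all Laurent families, so their statement needs the same correction. None of those constructions is needed here. Theorem \ref{T: main} relies only on the standard facts about $\theta$ and Fredholm determinants listed in Section \ref{S: toric}.

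\medskip\noindent{\bf Remark.} Section \ref{S: toric} proves the unit root formula of Adolphson and Sperber \cite{AS} together with a bound on the remaining factor. The eigenvector and the contraction argument used there are theirs. A norm replaces the polyhedral weight, as it does in \cite{YZ}. Writing a moment as a sum over a fiber power is a classical device; for moment $L$-functions, see Fu and Wan \cite{FW}. Reaching $p$-adic exponents through estimates uniform in an integer exponent is an idea of Wan \cite{W1, W3}, and continuation of unit root $L$-functions a little beyond the unit disc goes back to Dwork and Sperber \cite{DS}. What we add is the observation that one dimension-free bound, applied to fiber powers, gives the whole result, along with the corrected formula and Theorem \ref{T: compare}.

\section{Toric exponential sums}\label{S: toric}

Write $\|u\| := \max_i |u_i|$ for an integer vector $u$ of any length. Fix an integer $D \geq 1$ and an element $\varpi$ with $\ord_p \varpi = (p-1)/(p^2 D)$. Let $R$ be the ring of integers of $\mathbb C_p$, in which $\varpi \mid \pi \mid p$. Give $R[[\Lambda]]$ the sup norm on coefficients, and let $R\langle\Lambda\rangle$ be the closed subring of series whose coefficients tend to $0$. In both rings, an element congruent to $1$ modulo $\varpi$ is a unit. A superscript $\sigma$ denotes the substitution $\Lambda \mapsto \Lambda^p$. For $a \geq 1$, define
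\[
\cU_a := \Big\{ 1 + \sum_{i \geq 1} c_i T^i \ \Big|\ c_i \in \varpi^{a i} R \Big\}.
\]
This is a multiplicative group, closed under coefficientwise limits. Its elements converge and have no zero on $|T| < |\varpi|^{-a}$. If $V(T) \in \cU_{ad}$, then $V(T^d) \in \cU_a$.

We use the following classical facts.
\begin{enumerate}
\item[(i)] (Legendre.) The number $\pi^\nu / \nu!$ is a unit times $\pi^e$, where $e$ is the sum of the base-$p$ digits of $\nu$. Hence $\exp \pi X \in 1 + \pi X R[[X]]$.
\item[(ii)] (Dwork \cite[\S 4]{Dw62}.) The coefficient of $X^i$ in $\theta(X)$ has order at least $i(p-1)/p^2$. If $\hat c$ is the Teichm\"uller lift of $\bar c \in \F_{p^m}$, then $\prod_{i=0}^{m-1} \theta(\hat c^{p^i}) = \zeta_p^{\Tr_{\F_{p^m}/\F_p} \bar c}$.
\item[(iii)] (Serre \cite{Se}.) Let $B = (B_{u,v})$ be a countable matrix over $R$ with $\sup_u |B_{u,v}| \to 0$ as $v \to \infty$. It acts completely continuously on row vectors tending to $0$. Its Fredholm determinant $\det(1 - BT)$ has the usual expansion in principal minors, is invariant under conjugation by continuous automorphisms, and equals $\exp(-\sum_{m \geq 1} \Tr(B^m) T^m/m)$.
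\end{enumerate}

\begin{proposition}\label{P: toric}
Let $h(\Lambda, y)$ be a finite sum, repetitions allowed, of monomials $\Lambda_j y^b$ with $b \in \Z^r$ and $\|b\| \leq D$. Put $J_0 := \CT_y \exp \pi h$ and $\Phi := J_0 / J_0^\sigma$. Then $\Phi \in 1 + \pi R\langle\Lambda\rangle$, and for every $q = p^a$ and $\bar z \in \F_q^N$,
\[
L(h(\bar z, \cdot)/\F_q, T)^{(-1)^{r+1}} \in (1 - \rho T)\, \cU_a, \qquad \text{where } \rho := \prod_{i=0}^{a-1} \Phi(\hat z^{p^i}).
\]
\end{proposition}

The point is that $\cU_a$ does not depend on $r$. The proof occupies the rest of this section.

\bigskip\noindent{\bf Frobenius.} Let $F(\Lambda, y) = \sum_{u \in \Z^r} F_u(\Lambda) y^u$ be the product of the series $\theta(\Lambda_j y^b)$ over the monomials of $h$. A term of $F$ of total degree $i$ in $\Lambda$ has $\|u\| \leq Di$, and by (ii) its coefficient is divisible by $\varpi^{Di}$. Hence $F_u \in \varpi^{\|u\|} R\langle\Lambda\rangle$ and $F_0 \equiv 1 \pmod \varpi$. Define a matrix $M$, indexed by $\Z^r \times \Z^r$, by
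\[
M_{u,v} := \varpi^{\|u\| - \|v\|} F_{pv - u}.
\]
Since $\|u\| + \|pv - u\| \geq p\|v\|$, we have
\begin{equation}\label{E: M}
M_{u,v} \in \varpi^{(p-1)\|v\|} R\langle\Lambda\rangle, \qquad M_{0,0} \equiv 1 \pmod \varpi.
\end{equation}
In particular, every column other than column $0$ is divisible by $\varpi$.

\bigskip\noindent{\bf Eigenvector.} Write $\exp \pi h = \sum_u J_u(\Lambda) y^{-u}$. By (i), $J_u \in R[[\Lambda]]$ and $J_0 \equiv \Phi \equiv 1 \pmod \pi$. Comparing coefficients in
\[
\exp \pi h(\Lambda, y) = F(\Lambda, y) \exp \pi h(\Lambda^p, y^p)
\]
gives $J_u = \sum_v F_{pv-u} J_v^\sigma$. Thus the column vector $\eta$ with entries $\eta_u := \varpi^{\|u\|} J_u / J_0$ satisfies $\eta_0 = 1$ and
\begin{equation}\label{E: eigen}
M \eta^\sigma = \Phi\, \eta,
\end{equation}
where the sums converge in norm by \eqref{E: M}.

\begin{lemma}\label{L: conv}
The series $\Phi$ and all the $\eta_u$ lie in $R\langle\Lambda\rangle$.
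\end{lemma}

\begin{proof}
Consider column vectors $\xi$ over $R[[\Lambda]]$ with $\xi_0 = 1$. By \eqref{E: M}, $(M\xi^\sigma)_0 \equiv 1 \pmod \varpi$, so $\tau(\xi) := M\xi^\sigma / (M\xi^\sigma)_0$ is another such vector. If the entries of $\xi$ lie in $R\langle\Lambda\rangle$, so do those of $\tau(\xi)$.

Suppose that $\xi \equiv \xi' \pmod{\varpi^i}$. As $\xi_0 = \xi'_0$, column $0$ of $M$ does not contribute to $M(\xi - \xi')^\sigma$, which is therefore divisible by $\varpi^{i+1}$. Hence $\tau(\xi) \equiv \tau(\xi') \pmod{\varpi^{i+1}}$. Now $\tau(\eta) = \eta$ by \eqref{E: eigen}, so $\eta \equiv \tau^i(e_0) \pmod{\varpi^i}$ for all $i$, where $e_0$ is the $0$-th coordinate vector. Since $R\langle\Lambda\rangle$ is closed, it contains each $\eta_u$, and then also $\Phi = (M\eta^\sigma)_0$.
\end{proof}

Let $C$ be the identity matrix with column $0$ replaced by $\eta$. Its inverse is obtained by negating the $\eta_u$ with $u \neq 0$. Column $0$ of $C^{-1} M C^\sigma$ is $\Phi e_0$ by \eqref{E: eigen}, and the other columns are divisible by $\varpi$ by \eqref{E: M}. So
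\[
C^{-1} M C^\sigma = \begin{pmatrix} \Phi & * \\ 0 & \varpi M' \end{pmatrix}
\]
with $M'$ integral. By Lemma \ref{L: conv} we may evaluate this at $\hat z, \hat z^p, \ldots, \hat z^{p^{a-1}}$ and multiply the results. Since $\hat z^{p^a} = \hat z$, the matrix $B := M(\hat z) M(\hat z^p) \cdots M(\hat z^{p^{a-1}})$ satisfies
\[
C(\hat z)^{-1} B\, C(\hat z) = \begin{pmatrix} \rho & * \\ 0 & \varpi^a B' \end{pmatrix}
\]
with $B'$ integral. Fact (iii) applies by \eqref{E: M}, and gives
\begin{equation}\label{E: det}
\det(1 - BT) = (1 - \rho T) \det(1 - \varpi^a B' T) \in (1 - \rho T)\, \cU_a.
\end{equation}

\bigskip\noindent{\bf Trace formula.} It remains to recall Dwork's computation. Put
\[
E_m(y) := \prod_{i=0}^{am-1} F(\hat z^{p^i}, y^{p^i}).
\]
Multiplying out the matrices shows that $(B^m)_{u,v}$ is $\varpi^{\|u\| - \|v\|}$ times the coefficient of $y^{q^m v - u}$ in $E_m$. By (ii), $S_m(h(\bar z, \cdot)/\F_q)$ is the sum of $E_m(y)$ over all $r$-tuples $y$ of $(q^m - 1)$-th roots of unity. Only the monomials $y^{(q^m-1)u}$ survive this summation, so
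\[
S_m(h(\bar z, \cdot)/\F_q) = (q^m - 1)^r \Tr(B^m).
\]
Equivalently,
\[
L(h(\bar z, \cdot)/\F_q, T)^{(-1)^{r+1}} = \prod_{j=0}^r \det(1 - q^j B T)^{(-1)^j \binom rj}.
\]
The factors with $j \geq 1$ lie in $\cU_a$, because $\varpi^a$ divides $q$. Together with \eqref{E: det}, this proves Proposition \ref{P: toric}. \qed

\section{Fiber powers}\label{S: powers}

We now prove Theorem \ref{T: main}. Choose $D \geq 1$ so that $\|(\gamma_j, u_j)\| \leq D$ for all $j$. For an integer $k \geq 1$, take $k$ independent copies $x^{(1)}, \ldots, x^{(k)}$ of the variables $x$, and set
\[
H_k(\Lambda, \lambda, x^{(1)}, \ldots, x^{(k)}) := H(\Lambda, \lambda, x^{(1)}) + \cdots + H(\Lambda, \lambda, x^{(k)}).
\]
The exponents of $H_k$ have norm at most $D$, whatever $k$ is, and
\begin{equation}\label{E: gk}
\CT_{x^{(1)}, \ldots, x^{(k)}} \exp \pi H_k = g(\Lambda, \lambda)^k.
\end{equation}
We apply Proposition \ref{P: toric} to the fibers of $H_k$, and then to its total space.

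\bigskip\noindent{\bf Fibers.} Let $\bar\lambda$ be a closed point of degree $d$. Use the proposition over $\F_{q^d}$, with $h = H_k|_{\lambda = 1}$ and coefficient vector $(\bar z_j \bar\lambda^{\gamma_j})_j$. For $k = 1$ it shows that $\pi_0(\bar z, \bar\lambda)$ exists, is unique, and is a $1$-unit. For general $k$ we have $J_0 = g(\Lambda, 1)^k$ by \eqref{E: gk}, so the unit root is $\pi_0(\bar z, \bar\lambda)^k$. After inverting and substituting $T^d$ for $T$, we obtain
\[
L(H_k(\bar z, \bar\lambda, \cdot)/\F_{q^d}, T^d)^{(-1)^{nk}} \in \frac{1}{1 - \pi_0(\bar z, \bar\lambda)^k T^d}\ \cU_a.
\]
Sorting the points of $\mathbb G_m^{s+nk}$ by their image in $\mathbb G_m^s$ shows that the product over $\bar\lambda$ of the $L$-functions on the left is $L(H_k(\bar z, \cdot, \cdot)/\F_q, T)$. Therefore
\begin{equation}\label{E: fibers}
L(H_k(\bar z, \cdot, \cdot)/\F_q, T)^{(-1)^{nk}} \in \Lu(k, \bar z, T)\, \cU_a.
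\end{equation}

\bigskip\noindent{\bf Total space.} Now take $h = H_k$, in all $s + nk$ variables. By \eqref{E: gk}, $J_0 = K^{(k)}$ and $\Phi = \cF^{(k)}$. The proposition gives $\cF^{(k)} \in 1 + \pi R\langle\Lambda\rangle$ and
\[
L(H_k(\bar z, \cdot, \cdot)/\F_q, T)^{(-1)^{s+nk+1}} \in (1 - \rho_k T)\, \cU_a,
\]
where $\rho_k$ is the product in Theorem \ref{T: main}. Comparing with \eqref{E: fibers}, we find
\begin{equation}\label{E: integer}
\frac{\Lu(k, \bar z, T)^{(-1)^{s+1}}}{1 - \rho_k T} \in \cU_a \qquad \text{for all } k \geq 1.
\end{equation}

\bigskip\noindent{\bf Passage to the limit.} By (i), $\pi$ divides $g - 1$. Hence the series
\[
K^{(\kappa)} = \sum_{l \geq 0} \binom{\kappa}{l} \CT_\lambda \big( (g - 1)^l \big)
\]
converges in norm, uniformly in $\kappa$. So $K^{(\kappa)}$, and with it $\cF^{(\kappa)}$, is a continuous function of $\kappa \in \Z_p$ with values in $1 + \pi R[[\Lambda]]$.

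Let positive integers $k$ tend $p$-adically to $\kappa$. Since $R\langle\Lambda\rangle$ is closed, $\cF^{(\kappa)} \in 1 + \pi R\langle\Lambda\rangle$, and $\rho_k \to \rho_\kappa$. Each coefficient of $\Lu(k, \bar z, T)$ is a fixed polynomial in finitely many of the $\pi_0(\bar z, \bar\lambda)^k$, so it tends to the corresponding coefficient of $\Lu(\kappa, \bar z, T)$. As $\cU_a$ is closed under coefficientwise limits, \eqref{E: integer} holds with $\kappa$ in place of $k$. This proves Theorem \ref{T: main}. \qed

\section{Comparison of the two formulas}\label{S: compare}

We turn to Theorem \ref{T: compare}. Expanding the exponential gives
\begin{equation}\label{E: g}
g = \sum_{\gamma \in \Sigma} K_{\gamma, 0}(\Lambda) \lambda^\gamma = \sum_{\substack{\nu \in \Z_{\geq 0}^N \\ \sum \nu_j u_j = 0}} \ \prod_{j=1}^N \frac{(\pi \Lambda_j \lambda^{\gamma_j})^{\nu_j}}{\nu_j!}.
\end{equation}
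Write $g = K_{0,0}(1 + \delta)$, so that the $\lambda$-exponents of $\delta$ lie in $\Sigma \setminus \{0\}$. Then $K^{(\kappa)} = K_{0,0}^\kappa Q_\kappa$ and
\begin{equation}\label{E: Q}
\frac{\cF^{(\kappa)}}{\cF^\kappa} = \frac{Q_\kappa}{Q_\kappa^\sigma}, \qquad \text{where } Q_\kappa := 1 + \sum_{l \geq 2} \binom{\kappa}{l} \CT_\lambda(\delta^l).
\end{equation}
By Theorem \ref{T: main} this quotient lies in $R\langle\Lambda\rangle$, and the product of its values at $\hat z, \ldots, \hat z^{p^{a-1}}$ is $\rho_\kappa / \rho_1^\kappa$. Formula \eqref{E: HS} says that this product is $1$.

\bigskip\noindent{\bf Pointed families.} If $\Sigma$ is pointed, a nonempty sum of elements of $\Sigma \setminus \{0\}$ is never zero. Hence $\CT_\lambda(\delta^l) = 0$ for $l \geq 1$, and $Q_\kappa = 1$.

Conversely, suppose that $\cF^{(2)} = \cF^2$. Then $Q_2 = Q_2^\sigma$, which forces $Q_2 = 1$; that is, $\sum_{\gamma \neq 0} K_{\gamma,0} K_{-\gamma,0} = 0$. By \eqref{E: g}, $K_{\gamma,0}$ is a series in the $\pi\Lambda_j$ with nonnegative rational coefficients, and it is nonzero exactly when $\gamma \in \Sigma$. No cancellation is possible, so $\Sigma$ is pointed. This proves (a).

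\bigskip\noindent{\bf A congruence.} If no $u_j$ is zero, each $\nu \neq 0$ in \eqref{E: g} has at least two nonzero entries. By (i), $\pi^2$ then divides $\delta$, and
\begin{equation}\label{E: Q2}
Q_\kappa \equiv 1 + \binom{\kappa}{2} \CT_\lambda(\delta^2) \pmod{\pi^6}.
\end{equation}
In particular $Q_\kappa \equiv 1 \pmod{\pi^4}$, which proves (b).

\bigskip\noindent{\bf A counterexample.} In (c) the Newton polyhedron of $f$ is $[-2, 2]$. The exponents of $f$ have weight $1$ and the $x$-exponents of $P$ have weight $1/2$, so the hypotheses of \cite{HS} hold. Here
\[
H = \Lambda_1 x^2 + \Lambda_2 x^{-2} + \Lambda_3 \lambda x + \Lambda_4 \lambda^{-1} x + \Lambda_5 x^{-1}, \qquad \bar z = (\bar t_1, \bar t_2, 1, 1, 1).
\]
The terms of $g - K_{0,0}$ are indexed by the $\nu$ with
\[
2\nu_1 + \nu_3 + \nu_4 = 2\nu_2 + \nu_5, \qquad \nu_3 \neq \nu_4.
\]
By (i), such a term is divisible by $\pi^3$ unless $\nu$ has exactly two nonzero entries and both are powers of $p$. One of these must be $\nu_3$ or $\nu_4$. Since $p$ is odd, the other must be $\nu_5$, and the two are equal. Wilson's theorem gives $\pi^{p^i} / (p^i)! \equiv \pi \pmod{\pi^2}$, and $K_{0,0} \equiv 1 \pmod \pi$, so
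\[
\delta \equiv \pi^2 \sum_{i \geq 0} \Big( (\Lambda_3 \Lambda_5 \lambda)^{p^i} + (\Lambda_4 \Lambda_5 \lambda^{-1})^{p^i} \Big) \pmod{\pi^3}.
\]
Put $W := \Lambda_3 \Lambda_4 \Lambda_5^2$. Then \eqref{E: Q2} gives
\begin{equation}\label{E: example}
Q_\kappa \equiv 1 + \kappa(\kappa - 1) \pi^4 \sum_{i \geq 0} W^{p^i} \pmod{\pi^5}.
\end{equation}
The sum telescopes in \eqref{E: Q}, leaving
\[
\cF^{(\kappa)} / \cF^\kappa \equiv 1 + \kappa(\kappa - 1) \pi^4 W \pmod{\pi^5}.
\]
Both sides lie in $R\langle\Lambda\rangle$, so we may evaluate at $\hat z$, where $W = 1$. Since $a = 1$, this proves (c) and completes the proof of Theorem \ref{T: compare}. \qed

\medskip\noindent{\bf Remark.} The example locates the gap in \cite[\S 5]{HS}. There a dual eigenvector, denoted $\Upsilon(\eta)$, is raised to the power $\kappa$ and then specialized at $\hat z$. This requires the coefficients of the power to converge on the closed unit polydisc. In our example the constant coefficient of that power is $Q_\kappa$, and \eqref{E: example} shows that $Q_2 \notin R\langle\Lambda\rangle$.

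\medskip\noindent{\bf Remark.} Outside the lower deformation setting, the failure of \eqref{E: HS} can be seen without Theorem \ref{T: main}. For the family $\lambda + \lambda^{-1} + x$ we have $\pi_0 = \zeta_p^{\Tr(\bar\lambda + \bar\lambda^{-1})}$. For $\kappa = p$, the function $\Lu$ is therefore the zeta function of $\mathbb G_m$, and $\rho_p = 1$. For $\kappa = 1$ it is the $L$-function of a Kloosterman sum, so $\rho_1$ has complex absolute value $\sqrt q$ by Weil's theorem. Hence $\rho_p \neq \rho_1^p$.

\end{document}
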